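\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Boolean lattices: short proofs of Ramsey bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poset Ramsey number $R(Q_m,Q_n)$ is the least $N$ for which every red/blue coloring of the Boolean lattice $Q_N$ has a red induced copy of $Q_m$ or a blue induced copy of $Q_n$. We give a short, self-contained proof of all six parts of the theorem of Axenovich and Walzer on these numbers. Four parts follow at once from $m+n\le R(Q_m,Q_n)\le m(n+1)$. The upper bounds for $Q_2$ and $Q_3$ follow from one pigeonhole argument, which also yields the bound $R(Q_n,Q_n)\le n^2-n+2$ of Lu and Thompson.
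\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{Ramsey} guarantees a prescribed monochromatic subhypergraph in every $2$-coloring of a large complete uniform hypergraph. Analogous statements for partially ordered sets were studied by Ne\v{s}et\v{r}il and R\"odl \cite{NR} and by Kierstead and Trotter \cite{KT}. This paper concerns the quantitative version in which the colored poset is a Boolean lattice.

We write $Q_N$ or $2^{[N]}$ for the \emph{Boolean lattice} of all subsets of $[N]=\{1,\dots,N\}$, ordered by inclusion. A \emph{copy} of $Q_n$ in $Q_N$ is the image of a map $f\colon 2^{[n]}\to 2^{[N]}$ such that $A\subseteq B$ iff $f(A)\subseteq f(B)$. The \textbf{\textit{poset Ramsey number}} $R(Q_m,Q_n)$ is the least $N$ for which every red/blue coloring of the elements of $Q_N$ has a red copy of $Q_m$ or a blue copy of $Q_n$. Axenovich and Walzer introduced these numbers and proved the following.

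\begin{theorem}[Axenovich and Walzer \cite{AW}]\label{thm:cube}
Let $n,m\ge 1$ be integers. Then
\begin{enumerate}
\item $2n\le R(Q_n,Q_n)\le n^2+2n$,
\item $R(Q_1,Q_n)=n+1$,
\item $R(Q_2,Q_n)\le 2n+2$,
\item $R(Q_n,Q_m)\le mn+n+m$,
\item $R(Q_2,Q_2)=4$ and $R(Q_3,Q_3)\in\{7,8\}$,
\item a uniformly random red/blue coloring of $Q_{3n\log n}$ has a monochromatic copy of $Q_n$ with probability tending to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Sharper bounds have since been obtained. The upper bound in (i) was lowered to $n^2+1$ by Walzer \cite{Walzer}, to $n^2-n+2$ by Lu and Thompson \cite{LT}, and to $n^2-(1-o(1))n\log_2 n$ by Axenovich and Winter \cite{AWi}. Gajdzica, Hodor and Micek \cite{GHM} raised the lower bound to $\Omega((n/\log n)^{3/2})$. Gr\'osz, Methuku and Tompkins \cite{GMT} showed that $R(Q_2,Q_n)=n+O(n/\log n)$, and Falgas-Ravry, Markstr\"om, Treglown and Zhao \cite{FMTZ} found that $R(Q_3,Q_3)=7$.

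Our aim is a simpler proof of Theorem~\ref{thm:cube}, and we claim no numerical record. The known proofs of (i), (iv) and (vi) are already short, and the work lies in the other parts. In \cite{AW}, parts (ii) and (iii) rest on an inductive Antichain Lemma, and (iii) also needs a distinction by the height of the red family. The bound $R(Q_3,Q_3)\le 8$ takes four cases followed by an embedding argument, and the case analysis for $R(Q_2,Q_2)\le4$ is omitted. The proof of $n^2-n+2$ in \cite{LT} gives another route to the bound $8$. It uses an auxiliary Ramsey number and two cases with seven subcases, and it takes $n=2$ as known. We replace all of these arguments by the proofs of two inequalities.

\begin{theorem}\label{thm:two}
\leavevmode
\begin{enumerate}
\item For all $m,n\ge1$, we have $m+n\le R(Q_m,Q_n)\le m(n+1)$.
\item For all $n\ge2$, we have $R(Q_n,Q_n)\le n^2-n+2$.
\end{enumerate}
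\end{theorem}

In (i), the bottom and the top of the red copy are found together, at the price of one block of $n$ ground elements. This makes the bound exact for $m=1$ and equal to $2n+2$ for $m=2$. In (ii), which is the bound of \cite{LT}, we fix the two lowest layers of a potential copy before looking at any large set. The colors near the top of the lattice are then forced, so we need not go through their possible patterns.

We use two lemmas, both about a red/blue coloring of $2^{[N]}$. Here $[S,T]=\{Z: S\subseteq Z\subseteq T\}$.

\begin{lemma}[Blob Lemma]\label{blob}
Let $X\subseteq[N]$, $|X|=m$, and $W_0\subseteq W_1\subseteq\dots\subseteq W_{m+1}\subseteq [N]\setminus X$. For $A\subseteq X$, call $[A\cup W_{|A|},\,A\cup W_{|A|+1}]$ the \emph{blob} of $A$. If every blob contains a set of color $c$, then there is a copy of $Q_m$ in color $c$.
\end{lemma}

\begin{lemma}[Gap Lemma]\label{gap}
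If $N\ge n$ and there is no blue copy of $Q_n$, then there are red sets $S\subseteq T$ with $|T\setminus S|\ge N-n$.
\end{lemma}

The ingredients have the following sources. The Blob Lemma is the construction of \cite{AW}, which goes back to \cite{KT}, with blobs of varying dimension as in \cite[Lemma~1]{LT}. The Gap Lemma is proved by a single shifting step from the Antichain Lemma of \cite{AW}, applied to a whole block instead of one element. It also follows from the chain argument of \cite{GMT}. Pigeonholing the sets just above a bottom at which both colors are available is an idea from \cite{AW,LT}. The coloring that shows $R(Q_3,Q_3)\ge7$ is that of Cox and Stolee \cite{CS}, who found its middle layer by integer programming. We describe that layer as the classical $2$-$(6,3,2)$ design, so that it can be checked by counting.

The lemmas are proved in Section~\ref{definitions} and the theorems in Section~\ref{cube}. No outside result is used.

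\section{Notation and proofs of lemmas}\label{definitions}

In the setting of the Blob Lemma, the blobs of the $i$-element subsets of $X$ form \emph{level} $i$, for $0\le i\le m$. The \emph{width} of level $i$ is $|W_{i+1}\setminus W_i|$. Each blob in a level of width $w$ is a copy of $Q_w$. To \emph{give level $i$ width $n$ inside $V$} means to obtain $W_{i+1}$ from $W_i$ by adding $n$ new elements of $V$.

Both lemmas rely on an observation from \cite[Section~4]{AW}.
\begin{equation}\tag{$*$}\label{star}
\text{If $\phi\colon 2^X\to 2^{[N]\setminus X}$ preserves inclusion, then $\{A\cup\phi(A):A\subseteq X\}$ is a copy of $Q_{|X|}$.}
\end{equation}
Indeed, $A\subseteq B$ implies $A\cup\phi(A)\subseteq B\cup\phi(B)$, and the converse follows by intersecting with $X$.

\begin{proof}[Proof of Blob Lemma]
Choose a set $A\cup\phi(A)$ of color $c$ in the blob of each $A$, where $W_{|A|}\subseteq\phi(A)\subseteq W_{|A|+1}$. If $A\subsetneq B$, then $\phi(A)\subseteq W_{|A|+1}\subseteq W_{|B|}\subseteq\phi(B)$. So \eqref{star} applies.
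\end{proof}

\begin{proof}[Proof of Gap Lemma]
Let $W=[N]\setminus[n]$. For $A\subseteq[n]$, put $\phi(A)=W$ if $A$ has a red subset, and $\phi(A)=\emptyset$ otherwise. This map preserves inclusion, so by \eqref{star} some set $T=A\cup\phi(A)$ is red. Then $A$ has a red subset $S$, since otherwise $T=A$ would be one. Hence $T=A\cup W$ and $W\subseteq T\setminus S$.
\end{proof}

\section{Ramsey bounds for Boolean lattices}\label{cube}

\begin{proof}[Proof of Theorem \ref{thm:two} (i)]
In $Q_{m+n-1}$, color the sets of size less than $m$ red and the others blue. Red chains have at most $m$ members and blue chains at most $n$, so there is neither a red $Q_m$ nor a blue $Q_n$.

Now color $Q_{m(n+1)}$ with no blue copy of $Q_n$. The Gap Lemma gives red sets $S\subseteq T$ with $|T\setminus S|\ge m+(m-1)n$. Choose an $m$-element set $X\subseteq T\setminus S$. Put $W_0=\emptyset$ and $W_1=S$, give levels $1,\dots,m-1$ width $n$ inside $T\setminus X$, and put $W_{m+1}=T\setminus X$. The blob of $\emptyset$ contains $S$ and the blob of $X$ contains $T$. Every other blob is a copy of $Q_n$, so it too contains a red set. The Blob Lemma gives a red copy of $Q_m$.
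\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two} (ii)]
Let $N=n^2-n+2=2n+(n-1)(n-2)$, and suppose that a coloring of $Q_N$ has no monochromatic copy of $Q_n$. Then every blob in a level of width $n$ contains both colors.

\medskip\noindent
\textit{Step 1: two layers at the bottom.}
Let $S$ be a singleton whose color differs from that of $\emptyset$. If there is no such singleton, let $S=\emptyset$. We claim that there is an $n$-element set $X$, disjoint from $S$, such that
\[
\text{the sets $S\cup\{x\}$, $x\in X$, and some subset of $S$ all have the same color.}
\]
If $S=\emptyset$, any $X$ will do. Otherwise both colors occur among the subsets of $S$, and $n$ of the $N-1\ge 2n-1$ sets $S\cup\{x\}$, $x\notin S$, have the same color. We may assume that the common color is red.

\medskip\noindent
\textit{Step 2: every $T\supseteq S\cup X$ with $|T\setminus S|\ge N-2$ is blue.}
We have $|T\setminus(S\cup X)|\ge (n-2)n$. So we can put $W_0=\emptyset$ and $W_1=W_2=S$, give levels $2,\dots,n-1$ width $n$ inside $T\setminus X$, and put $W_{n+1}=T\setminus X$. The blobs of levels $0$ and $1$ contain red sets by Step~1, and the blob of $X$ contains $T$. If $T$ were red, the Blob Lemma would give a red copy of $Q_n$.

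\medskip\noindent
\textit{Step 3: a blue copy.}
Let $s=|S|$. Unless $n=2$ and $s=1$, we have $N\ge 2n+s$, so there is an $n$-element set $X'$ disjoint from $S\cup X$. Let $W=[N]\setminus X'$. By Step~2,
\[
A\cup W \text{ is blue for every $A\subseteq X'$ with $|A|\ge s+n-2$.}
\]
We apply the Blob Lemma to $X'$. Put $W_0=\emptyset$ and $W_s=S$, and give the $n-2$ levels $s,\dots,s+n-3$ width $n$ inside $W$. This is possible since $|W\setminus S|\ge(n-2)n$. Let all later sets $W_i$ equal $W$. If $|A|\ge s+n-2$, the blob of $A$ contains the blue set $A\cup W$. If $s=1$, the blob of $\emptyset$ is $\{\emptyset,S\}$, which contains a blue set. All other blobs lie in levels of width $n$. So there is a blue copy of $Q_n$, a contradiction.

\medskip
Finally, let $n=2$ and $s=1$, say $S=\{1\}$ and $X=\{2,3\}$. Then $\{1,2\}$ is red, while $\{1,2,3\}$ and $[4]$ are blue by Step~2. If $\{1,4\}$ or $\{1,2,4\}$ is blue, it forms a blue $Q_2$ with $\{1,2,3\}$, $[4]$ and the blue subset of $S$. Otherwise these two sets form a red $Q_2$ with $\{1,2\}$ and the red subset of $S$. This is again a contradiction.
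\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube} (i)--(iv)]
Theorem~\ref{thm:two}~(i) with $m=n$, $m=1$ and $m=2$ gives (i), (ii) and (iii), respectively. With the roles of $m$ and $n$ exchanged, it gives $R(Q_n,Q_m)\le mn+n$, and hence (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube} (v)]
Theorem~\ref{thm:two} gives $R(Q_2,Q_2)=4$ and $R(Q_3,Q_3)\le8$. It remains to color $Q_6$ with no monochromatic copy of $Q_3$.

On the ground set $\mathbb Z_5\cup\{\infty\}$, call the ten triples $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$, $i\in\mathbb Z_5$, \emph{blocks}. A pair containing $\infty$ lies in two blocks of the first kind, a pair with difference $\pm1$ in one block of each kind, and a pair with difference $\pm2$ in two blocks of the second kind. Thus every pair lies in exactly two blocks, and every point in five. So exactly $10-5-5+2=2$ blocks avoid a given pair, that is, every $4$-element set contains exactly two blocks.

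Color the blocks and the sets of sizes $2,5,6$ blue, and all other sets red. The red sets have sizes $0,1,3,4$ and the blue sets have sizes $2,3,5,6$. Each element of $Q_3$ lies in a four-element chain, so the four layers of a monochromatic copy must use the four sizes of its color in order. A red copy would then contain three red triples inside a $4$-element set, and a blue copy three blocks through a pair. Neither is possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube} (vi)]
As in \cite{AW}, we use narrow blobs. Let $|X|=n$ and give all $n+1$ levels width $k=\lceil\log_2 n\rceil+1$, starting from $W_0=\emptyset$. This takes $n+(n+1)k$ ground elements, which is at most $3n\log n$ for large $n$, whether the logarithm has base $2$ or $e$. Each of the $2^n$ blobs has $2^k\ge2n$ members. So the probability that some blob is entirely blue is at most $2^n2^{-2n}=2^{-n}$. If no blob is entirely blue, the Blob Lemma gives a red copy of $Q_n$.
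\end{proof}

\section{Conclusions}

Every upper bound in Theorem~\ref{thm:cube} comes from the Blob Lemma together with a cheap way of filling the extreme levels: the Gap Lemma for parts (i)--(iv), and the pigeonhole principle for part (v). Neither an induction nor a decomposition into antichains is needed.

For $n=3$, Step~3 has ground elements to spare, while Step~2 may use all that it has. It would be interesting to know whether a refinement of Step~2 gives an equally short proof of $R(Q_3,Q_3)\le7$. The order of growth of $R(Q_n,Q_n)$ remains open, see \cite{GHM}.

\end{document}
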